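\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title{Substitution tilings with a convex or non-fractal projection window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study substitution rules for Euclidean projection patterns of any dimension and codimension, allowing labels that cannot be read off the pattern. We show that a pattern with a convex, semialgebraic or piecewise $C^1$ window admits such a rule if and only if its projection structure comes from a hyperbolic lattice automorphism and its window is a rational polytope with periodic facet directions. For arbitrary windows we show that labels become unnecessary once the expansion is replaced by a power. Finally, we determine which projection structures admit a substitution rule with a window of finite perimeter, and which with a window whose boundary has codimension one. In all cases we find the optimal lower bound for the Hausdorff dimension of the boundary.
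\end{abstract}

\tableofcontents

\section{Introduction}

The Fibonacci, Penrose and Ammann--Beenker tilings can each be built in two ways: by projecting a strip of a lattice, and by iterating a substitution. It is an old problem to decide from the projection data when the second description exists.

Harriss and Lamb \cite{HL}, following Mas\'akov\'a, Patera and Pelantov\'a \cite{MPP}, solved this problem for projections from $\Z^2$ to a line with an interval as window. A substitution rule exists exactly when the two directions of the projection are the eigenspaces of a matrix in $GL(2,\Z)$ and the length of the window lies in the associated quadratic field. Their rules act on labelled tiles, and the labels may be \emph{nonlocal}: they need not be determined by a bounded part of the unlabelled tiling.

Recently Harriss, Koivusalo and Walton \cite{HKW} treated local rules in every dimension and codimension. They show that a rule exists exactly when the expansion lifts to an automorphism of the lattice and a translate of the window is a Boolean combination of lattice translates of its contracted image. Assuming that the window is a polytope, they turn this into an explicit rationality condition, valid up to a power of the expansion. For other windows the criterion is implicit.

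In this paper we answer the following questions, in every dimension and codimension:
\begin{itemize}
\item Which projection patterns with a convex or piecewise smooth window admit a substitution rule, and with which expansions?
\item Do nonlocal labels enlarge the class of projection patterns that admit a substitution rule?
\item When does the existence of a substitution rule force the window to be fractal, and how fractal must it be?
\end{itemize}

The last question has a well-known relative. Bowen \cite{Bowen} showed that Markov partitions for hyperbolic automorphisms of the $3$-torus are never piecewise smooth, and Cawley \cite{Cawley} classified the automorphisms that have piecewise smooth ones; see \cite{Bedford} for fractal constructions and \cite{HdJ} for expanding maps. Our conditions concern perimeter and Hausdorff dimension in place of smoothness. The first question is related to the fact that convex self-affine tiles are polytopes, see \cite{Zaitseva}, although a window need not be tiled by copies of itself.

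\section{Main results}\label{sec:main}

Let $E=V\oplus W$ be a real vector space, with $\dim V=d\ge1$ and $\dim W=n\ge1$, and let $\Gamma\subset E$ be a lattice. We write $\gamma=\gamma_V+\gamma_W$. As in \cite{HKW}, we assume that both projections are injective on $\Gamma$ and that $\Gamma_W$ is dense in $W$. A \emph{window} is a nonempty compact set $\Omega\subset W$ that is the closure of its interior. For $t\in W$ put
\[
\Lambda_t(\Omega)=\{\gamma_V:\gamma\in\Gamma,\ \gamma_W+t\in\Omega\}.
\]
We call $t$ \emph{generic} if $\Gamma_W+t$ misses $\partial\Omega$. The generic patterns $\Lambda_t(\Omega)$ are locally isomorphic, that is, they have the same finite patches up to translation. Their local isomorphism class is denoted by $\X(\Omega)$. It does not change when $\Omega$ is translated.

A \emph{labelled pattern} is a Delone set in $V$, with points labelled from a finite set, that has finite local complexity. A pattern $Q$ is \emph{locally derivable} from $P$ if there is $c>0$ such that $Q-x$ and $Q-y$ agree at the origin whenever $P-x$ and $P-y$ agree on $B_c$. Here and below $B_c$ is the open ball of radius $c$ about the origin.

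\begin{definition}[Substitution rule]
Let $L$ be a linear map of $V$ with all eigenvalues outside the unit circle. A labelled pattern $P$ is \emph{$L$-substitutional} if it is locally derivable from $LP'$ for some $P'$ locally isomorphic to $P$. We say that $\X(\Omega)$ \emph{admits a substitution rule with expansion $L$} if some $\Lambda\in\X(\Omega)$ is locally derivable from an $L$-substitutional labelled pattern $P$. The rule is \emph{local} if $P=\Lambda$.
\end{definition}

The local rules are those of \cite{HKW}. The rules of \cite{HL} are included by marking each labelled tile at its left endpoint.

An \emph{inflation matrix} is a hyperbolic linear map $M$ of $E$, with expanding subspace $V$ and contracting subspace $W$, that maps some lattice commensurable with $\Gamma$ onto itself. Some power of $M$ then lies in $GL(\Gamma)$. We always write $L=M|_V$ and $A=M|_W$.

We call a window \emph{tame} if its boundary is covered, up to an $\mathcal H^{n-1}$-null set, by finitely many sets, each of which is either the boundary of a convex body or a connected $C^1$ hypersurface of finite area that is relatively open in $\partial\Omega$. Convex windows, their finite unions, semialgebraic windows and windows with $C^1$ boundary are tame. A \emph{polytope} is a window whose boundary lies in finitely many hyperplanes. Near each of its points a polytope coincides with a cone, and the point is a \emph{vertex} if this cone is not invariant under translation along any line.

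Our first result extends the main theorem of \cite{HL} from intervals to all tame windows.

\begin{theorem}\label{thm:tame}
Let $\Omega$ be a tame window, for instance a convex one. Then $\X(\Omega)$ admits a substitution rule with expansion $L$ if and only if
\begin{itemize}
\item[(i)] $L=M|_V$ for an inflation matrix $M$,
\item[(ii)] $\Omega$ is a polytope and the differences of its vertices lie in $\Q\Gamma_W$, and
\item[(iii)] the directions of the facets of $\Omega$ are invariant under a power of $M$.
\end{itemize}
\end{theorem}

Conditions (ii) and (iii) are those found in \cite{HKW}. What is new is that being a polytope is a conclusion, that nonlocal rules are covered, and that the expansions are determined exactly.

The proof rests on a criterion for arbitrary windows, modelled on the description of automatic sequences by finiteness of their kernel.

\begin{definition}[Finite type]
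A set $\Omega\subset W$ has \emph{finite type} for an inflation matrix $M$ if, for each $R>0$, there are only finitely many distinct sets
\[
(A^{-k}\Omega-\gamma_W)\cap B_R,\qquad k\ge0,\quad \gamma\in\Gamma,\quad |\gamma_V|\le R .
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $\Omega$ be any window. Then $\X(\Omega)$ admits a substitution rule with expansion $L$ if and only if $L=M|_V$ for an inflation matrix $M$ for which a translate of $\Omega$ has finite type. In that case $\X(\Omega)$ admits a local substitution rule with expansion $L^m$ for some $m\ge1$.
\end{theorem}

So nonlocal labels produce new expansions but no new patterns. The obstructions to locality in \cite{HL} refer to a fixed matrix, and disappear for a suitable power.

We now fix $M$ and ask how regular the window can be. Let $\mathcal W(M)$ be the set of windows for which $\X(\Omega)$ admits a substitution rule with expansion $M|_V$. Put
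\[
\kappa(M)=\min\frac{\log|a|}{\log|b|}\in(0,1],
\]
where $(a,b)$ runs over the pairs of eigenvalues of $A$ that are algebraically conjugate, $a=b$ being allowed. We say that $M$ has \emph{Pisot type} if for every eigenvalue $a$ of $A$ some positive power of $1/a$ is a Pisot number.

\begin{theorem}\label{thm:boundary}
Let $M$ be an inflation matrix.
\begin{itemize}
\item[(i)] $\mathcal W(M)$ contains a window of finite perimeter if and only if $M$ has Pisot type and is diagonalisable over $\mathbb C$. It then contains a parallelepiped.
\item[(ii)] $\mathcal W(M)$ contains a window with $\dimH\partial\Omega=n-1$ if and only if $M$ has Pisot type.
\item[(iii)] $\inf\{\dimH\partial\Omega:\Omega\in\mathcal W(M)\}=n-\kappa(M)$.
\end{itemize}
\end{theorem}

If $M$ has Pisot type, then each irreducible factor of the characteristic polynomial of a suitable power has exactly one root inside the unit circle and at least one outside. This gives the following.

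\begin{corollary}
If $n>d$ and $\X(\Omega)$ admits a substitution rule, then $\Omega$ has infinite perimeter and $\dimH\partial\Omega>n-1$. In particular, substitution tilings of the line with a non-fractal window arise only from lattices of rank two.
\end{corollary}

\begin{example}[Round windows]
If $n\ge2$, no projection pattern whose window is a ball admits a substitution rule, whatever the lattice, radius, expansion and labelling.
\end{example}

\begin{example}[A Jordan block]
Let $M=\left(\begin{smallmatrix}M_0&I\\0&M_0\end{smallmatrix}\right)$, where $M_0=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Then $\mathcal W(M)$ contains planar windows with one-dimensional boundary, but none of finite perimeter.
\end{example}

\begin{example}[A real cubic matrix]
If $M\in GL(3,\Z)$ has characteristic polynomial $x^3-2x^2-x+1$, the eigenvalues of $A$ are approximately $-0.802$ and $0.555$. Every window in $\mathcal W(M)$ has a boundary of dimension at least $2-\kappa(M)\approx1.625$, and this constant is optimal.
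\end{example}

\section{Preliminaries}

In this section we collect the facts about substitution rules, projection patterns and finite type that are used later. We choose a Euclidean norm on $V$ with $\|L^{-1}\|<1$.

\subsection{Substitution rules}

We have not assumed that rules are primitive or that they fix a pattern. The next lemma shows that this does not matter.

\begin{lemma}\label{lem:fixed}
Suppose that $\X(\Omega)$ admits a substitution rule with expansion $L$. Then there are a repetitive labelled pattern $P_0$, a periodic sequence $(\Lambda^{(k)})_{k\ge0}$ in $\X(\Omega)$ with $0\in\Lambda^{(0)}$, and $c>0$, such that for all $x,y\in V$, $r>0$ and $k\ge0$,
\begin{equation}\label{eq:derive}
\begin{gathered}
\text{if $P_0-x$ and $P_0-y$ agree on $B_{c+r}$,}\\
\text{then $\Lambda^{(k)}-L^kx$ and $\Lambda^{(k)}-L^ky$ agree on $L^kB_r$.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
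Let $X$ be the compact space of patterns all of whose patches occur in $P$. The two local derivations extend to a surjection $\sigma:X\to X$ with $\sigma(Q+v)=\sigma(Q)+Lv$, and to a map $\phi:X\to\X(\Omega)$ commuting with translations. Summing a geometric series, we find $c$ such that the restriction of $Q$ to $B_{c+r}$ determines both $\sigma^kQ$ and $\phi\sigma^kQ$ on $L^kB_r$, for all $k$.

The map $\sigma$ sends minimal sets of the translation action onto minimal sets, and each minimal set is such an image. Let $N$ be the number of patches of radius $c+1$ centred at points of $P$. Given $N+1$ minimal sets, for each $k$ two of them contain patterns that agree on $L^kB_1$. By compactness two of them meet, and hence coincide. So there are finitely many minimal sets, and a power $\sigma^p$ maps one of them, $Y$, to itself.

Apply the pigeonhole principle to a $\sigma^p$-orbit in $Y$. For any $R$ we obtain $Q\in Y$, a positive multiple $m$ of $p$ and a vector $v$, bounded independently of $R$, such that $\sigma^mQ$ and $Q+v$ agree on $B_R$. Put $Q'=Q+(I-L^m)^{-1}v$. Then $\sigma^mQ'$ and $Q'$ agree on $B_{R-O(1)}$. If $R$ is large, the radius of agreement of successive iterates tends to infinity, so $\sigma^{jm}Q'$ converges to a fixed point $P_0\in Y$ of $\sigma^m$. Put $\Lambda^{(k)}=\phi\sigma^kP_0$. Composing $\phi$ with a translation and increasing $c$, we arrange that $0\in\Lambda^{(0)}$.
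\end{proof}

\subsection{Projection patterns}

For $x=\gamma_V\in\Gamma_V$ we write $x^*=\gamma_W$. We use the following standard facts \cite[Chapter 7]{BG}. The members of $\X(\Omega)$ are repetitive Delone sets of finite local complexity. Any difference $v$ of two points of such a set lies in $\Gamma_V$ and satisfies $v^*\in\Omega-\Omega$. Each bounded part of $\Lambda_t(\Omega)$ is locally constant in $t$ near a generic value. If $0\in\Lambda\in\X(\Omega)$, then $\Lambda_t(\inter\Omega)\subset\Lambda\subset\Lambda_t(\Omega)$ for some $t$.

We also use an elementary observation: if $S$ is nonempty and compact, and $S+v$ lies in the closed $\varepsilon$-neighbourhood of $S$, then $|v|\le\varepsilon$. To see this, take a point of $S$ that is extreme in the direction $v$.

\begin{lemma}\label{lem:star}
For each $\varepsilon>0$ there is $r$ such that, if $\Lambda\in\X(\Omega)$ and $\Lambda-v$ agree on $B_r$, then $|v^*|\le\varepsilon$. In particular $\Lambda$ has no nonzero period.
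\end{lemma}

\begin{proof}
Choose a patch $S$ with $(S-S)^*$ $\varepsilon$-dense in $\Omega-\Omega$, and $r$ so that $\Lambda\cap B_r$ always contains a translate of $S$. Then $(S-S)^*+v^*\subset\Omega-\Omega$, and the observation applies.
\end{proof}

\subsection{Windows of finite type}\label{sec:ft}

Write $\Omega_k=A^{-k}\Omega$ and $Z_r=\{\gamma_W:\gamma\in\Gamma,\ |\gamma_V|\le r\}$. The sets $Z_r$ are uniformly discrete, have finite local complexity, and are arbitrarily dense for large $r$. We fix one of them, $Z$, such that the balls $z+B_1$, $z\in Z$, cover $W$. If $\Omega$ has finite type, there are finitely many sets
\[
(\Omega_k-z)\cap B_2,\qquad k\ge0,\ z\in Z.
\]
We call them the \emph{pictures} of $\Omega$.

Finite type is unaffected when $\Gamma$ is replaced by a commensurable lattice, as one sees by choosing coset representatives. It is also unaffected when $M$ is replaced by a power, since $\Omega_{mk+i}-\gamma_W=A^{-i}(\Omega_{mk}-(M^i\gamma)_W)$. It clearly holds if, for some fixed $r$, every $\Omega_k$ is a union of $Z_r$-translates of sets from a fixed finite family of bounded sets.

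\section{The matrix and the labels}

In this section we prove Theorem~\ref{thm:general}.

\subsection{From a substitution rule to a matrix}

Suppose that $\X(\Omega)$ admits a substitution rule with expansion $L$. Take the objects of Lemma~\ref{lem:fixed}, let $m$ be a period of the sequence, and put $\Lambda=\Lambda^{(0)}$. Translate $\Omega$ so that
\begin{equation}\label{eq:sandwich}
\Lambda_0(\inter\Omega)\subset\Lambda\subset\Lambda_0(\Omega).
\end{equation}
Choose $\rho$ so that every ball of radius $\rho$ meets every member of $\X(\Omega)$. For $r\ge\rho$ let $\mathcal R_r$ be the set of $x\in V$ for which $P_0-x$ and $P_0$ agree on $B_{c+r}$.

\begin{lemma}
$L=M|_V$ for an inflation matrix $M$.
\end{lemma}

\begin{proof}
The set $\mathcal R_r$ is relatively dense. By \eqref{eq:derive} and Lemma~\ref{lem:star}, every $x\in\mathcal R_r$ satisfies
\[
L^kx\in\Gamma_V\ \ (k\ge0),\qquad x^*\in\Omega-\Omega,\qquad (L^kx)^*\to0 .
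\]
Each point of $\Lambda$ differs from a point of $\mathcal R_r$ by a bounded vector with bounded star, and there are finitely many such vectors. Since $\Lambda^*$ is dense in $\Omega$, the closure of $\mathcal R_r^*$ contains a ball. The lifts of $\mathcal R_r$ to $\Gamma$ therefore span $E$. Indeed, their span comes within a bounded distance of every point of $V$, so it contains $V$, and it projects onto $W$.

It follows that $L$ preserves $\Q\Gamma_V$, and so lifts to a rational linear automorphism $M$ of $E$ with $(Mu)_V=Lu_V$. In particular $MW=W$. If $\pi$ is the projection to $W$, then $\pi M^k\to0$, because this holds on a spanning set. So $M$ is hyperbolic with contracting subspace $W$. For $u$ in its expanding subspace, $\pi u=(\pi M^k)(M^{-k}u)\to0$, so that subspace is $V$. The lifts of $\bigcup_{k\ge0}L^k\mathcal R_\rho$ generate a subgroup $\Gamma_0\subset\Gamma$ of finite index with $M\Gamma_0\subset\Gamma_0$.

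It remains to exclude $|\det M|>1$. We do so by producing a period, in the spirit of \cite{Solomyak}. Choose $r\ge\rho$ so that for every $y\in V$ there is $y'\in B_r$ with $P_0-y$ and $P_0-y'$ agreeing on $B_{c+2}$. Let $O$ be a ball, of radius $\varepsilon$, in the closure of $\mathcal R_{r+1}^*$. If $|\det M|>1$ and $k$ is a large multiple of $m$, Minkowski's theorem gives a nonzero $\gamma\in\Gamma$ with
\[
\gamma_V\in L^kB_1,\qquad\gamma_W\in A^kB_\varepsilon .
\]
Any generic $w\in A^kO$ is a limit of points $(L^kx)^*$ with $x\in\mathcal R_{r+1}$. By \eqref{eq:derive} and \eqref{eq:sandwich}, $\Lambda_w(\Omega)$ then agrees with $\Lambda$ on $L^kB_{r+1}$. Choose a generic $w$ with both $w$ and $w+\gamma_W$ in $A^kO$. Since $\Lambda_{w+\gamma_W}(\Omega)=\Lambda_w(\Omega)-\gamma_V$, we obtain
\[
y\in\Lambda\iff y+\gamma_V\in\Lambda\qquad(y\in L^kB_r).
\]
By the choice of $r$ and \eqref{eq:derive}, this holds for all $y\in V$, contradicting Lemma~\ref{lem:star}. Hence $M\Gamma_0=\Gamma_0$.
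\end{proof}

\begin{lemma}
$\Omega$ has finite type for $M$.
\end{lemma}

\begin{proof}
We may assume $M^m\Gamma=\Gamma$ and consider only multiples $k$ of $m$. Fix $R$ and let $Y=\{\delta\in\Gamma:\delta_W\in B_R\}$. The set $Y_V$ is covered by finitely many translates of $\Lambda$, and $\Lambda$ is locally derivable from $P_0$. So the restriction of $P_0-\delta_V$ to $B_{c+R+1}$ takes finitely many values, which divide $Y$ into finitely many classes. By \eqref{eq:derive}, if $|\gamma_V|\le R$ then
\[
\{\delta\in Y: L^k(\delta_V+\gamma_V)\in\Lambda\}
\]
is a union of classes. By \eqref{eq:sandwich}, the closure in $B_R$ of its projection to $W$ is $(\Omega_k-\gamma_W)\cap B_R$.
\end{proof}

\subsection{From a window of finite type to a substitution rule}

Let $\mathcal B_k$ be the family of sets obtained from the $\Gamma_W$-translates of $\Omega_k$ by finitely many unions and differences.

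\begin{lemma}\label{lem:ring}
If the window $\Omega$ has finite type for $M\in GL(\Gamma)$, then $\Omega_m\in\mathcal B_0$ for some $m\ge1$.
\end{lemma}

\begin{proof}
There is $\varepsilon>0$ such that every nonempty picture contains a ball of radius $\varepsilon$. Choose $r$ so that $Z_r$ meets every such ball in $W$. For fixed $k$ put
\[
S(w)=\{z\in Z_r:w+z\in\Omega_k\}\qquad(w\in W).
\]
This is a nonempty finite set, and $w+S(w)$ comes within distance $3$ of every point of $\Omega_k$. If $S(w)=S(w')$, then $\Omega_k+w'-w$ lies within distance $3$ of $\Omega_k$, and so $|w-w'|\le3$.

Call the level sets of $S$ \emph{cells}. A cell is obtained from a finite intersection of sets $\Omega_k-z$ by removing the finitely many other such sets, $z\in Z_r$, that meet it. Conversely, $\Omega_k$ is a finite union of cells. So the $\Gamma_W$-translates of the cells generate $\mathcal B_k$.

After translation by an element of $-Z$, a cell lies in $B_4$. It is then a Boolean combination of sets $(\Omega_k-z)\cap B_4$ with $z\in Z+Z_r$, and these belong to a finite family independent of $k$. Hence there are only finitely many distinct $\mathcal B_k$. As $\mathcal B_k=A^{-k}\mathcal B_0$, we get $\mathcal B_m=\mathcal B_0$ for some $m\ge1$.
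\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Necessity was shown above. Suppose that $\Omega$ has finite type for $M$. Lemma~\ref{lem:ring}, applied to a power of $M$, gives $m$ with $M^m\Gamma=\Gamma$ and $\Omega_m\in\mathcal B_0$. Choose $t$ such that every $A^it$ is generic. The pattern $\Lambda_t(\Omega_m)=L^{-m}\Lambda_{A^mt}(\Omega)$ is obtained from translates of $\Lambda_t(\Omega)$ by finitely many unions and differences. So $\Lambda_{A^mt}(\Omega)$ is locally derivable from $L^m\Lambda_t(\Omega)$, which is a local rule with expansion $L^m$.

To obtain the expansion $L$ itself, let $P_t$ be the union of the layers
\[
L^{-i}\Lambda_{A^it}(\Omega)=\{\gamma_V:\gamma\in M^{-i}\Gamma,\ \gamma_W+t\in\Omega_i\},\qquad0\le i<m,
\]
each point being labelled by the layers that contain it. The lattices $M^{-i}\Gamma$ are commensurable, so $P_t$ is a labelled pattern. We have $P_{t+\gamma_W}=P_t-\gamma_V$ for $\gamma\in\bigcap_iM^{-i}\Gamma$, and these $\gamma_W$ are dense, so $P_t$ and $P_{At}$ are locally isomorphic. The pattern $L^{-1}P_{At}$ consists of the layers $1\le i\le m$, and is therefore locally derivable from $P_t$. Thus $P_{At}$ is $L$-substitutional, and its layer $i=0$ lies in $\X(\Omega)$.
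\end{proof}

\section{Substitution rules for tame windows}

By Theorem~\ref{thm:general}, the remaining results are statements about windows of finite type. They are unchanged when $M$ is replaced by a power. From now on we may therefore assume that $M\in GL(\Gamma)$, that $\|A\|\le1/4$, and that every eigenvalue of $A$ is either positive or has argument outside $\pi\Q$.

\subsection{Normals to the window}

For a subspace $F\subset W$ let $D_F1_\Omega$ be the distributional derivative of $1_\Omega$ along $F$. It takes values in the dual space of $F$.

\begin{lemma}\label{lem:normals}
Let $\Omega$ be a window of finite type and let $F$ be $A$-invariant. Suppose that $D_F1_\Omega$ is a finite measure $\mu=\nu|\mu|$, with $|\nu|=1$, on an open set $O$. Then on each compact $J\subset O$ the function $\nu$ takes finitely many values outside a $|\mu|$-null set, and each of them is an eigenvector of a power of the transpose of $A|_F$.
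\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and positive exactly on $B_1$. For $z\in Z$ put
\[
\psi_z=\psi(\cdot-z)\Big/\sum_{z'\in Z}\psi(\cdot-z'),\qquad\psi_{k,z}=\psi_z\circ A^{-k}.
\]
By finite local complexity there are finitely many functions $\psi_z(z+\cdot)$. We consider only those $\psi_{k,z}$ whose support meets $J$; for large $k$ they are supported in $O$. The functional $\mu(\psi_{k,z})$ sends $v\in F$ to
\[
-\int_\Omega\partial_v\psi_{k,z}=-|\det A|^k\int_{\Omega_k}\partial_{A^{-k}v}\psi_z .
\]
So it equals $|\det A|^k\,\xi\circ A^{-k}$, with $\xi$ in a finite set independent of $k$ and $z$. For each $k$ these functionals thus lie on a union $C_k$ of $N$ rays, where $N$ does not depend on $k$.

Let $\nu_{k,z}\in C_k$ be the average of $\nu$ with respect to $\psi_{k,z}|\mu|$, when this measure is nonzero. Then
\[
\int_J\operatorname{dist}(\nu,C_k)\,d|\mu|\le\sum_z\int|\nu-\nu_{k,z}|\,\psi_{k,z}\,d|\mu|\longrightarrow0 .
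\]
Indeed, the sum is a seminorm in $\nu$, bounded by twice the $L^1(|\mu|)$ norm, and it tends to zero for uniformly continuous functions. Along a subsequence the $N$ rays converge, and $\nu$ lies on the limit rays almost everywhere on $J$.

Let $u$ be a value taken on a subset of $J$ of positive measure. For every large $k$ there is $z\in Z$ such that $A^k(z+B_2)\subset O$ and $u$ is taken with positive measure on $A^k(z+B_1)$. The direction of $u\circ A^k$ is then taken with positive measure in $B_1$ by the normal of the picture $(\Omega_k-z)\cap B_2$. By the first part, each picture that arises has finitely many such directions. So two of the $u\circ A^k$ are proportional.
\end{proof}

\subsection{Rational polytopes}

A \emph{facet hyperplane} of a polytope is a hyperplane that meets its boundary in a set with nonempty relative interior. These hyperplanes cover the boundary. Each is affinely spanned by vertices. Indeed, let $\Phi$ be the closure of that relative interior. A point of $\Phi$ that is not a vertex is the centre of a segment in $\Phi$, so the extreme points of the convex hull of $\Phi$ are vertices.

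\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Suppose that a rule exists. By Theorem~\ref{thm:general}, (i) holds and we may assume that $\Omega$ has finite type. Since $\mathcal H^{n-1}(\partial\Omega)<\infty$, the window has finite perimeter. By De Giorgi's theorem, $|D1_\Omega|$ is the restriction of $\mathcal H^{n-1}$ to the reduced boundary, and $\nu$ is normal to any given Lipschitz hypersurface at $|D1_\Omega|$-almost every point of it \cite[Sections 2.11 and 3.5]{AFP}. By Lemma~\ref{lem:normals} with $F=O=W$, the normal $\nu$ has finitely many values.

On the boundary of a convex body, $|D1_\Omega|$ is therefore carried by finitely many supporting hyperplanes. Along a connected $C^1$ hypersurface that is open in $\partial\Omega$, the window lies locally on exactly one side. So $|D1_\Omega|$ is the area measure there, the continuous normal is constant, and the hypersurface lies in a hyperplane. Since $\Omega$ is the closure of its interior, $\partial\Omega$ is the support of $D1_\Omega$. Hence $\Omega$ is a polytope, and Lemma~\ref{lem:normals} also gives (iii).

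Let $x$ be a vertex and choose $z_k\in Z$ with $A^{-k}x-z_k\in B_1$. This point is a vertex of a picture, so it takes finitely many values. Hence $(A^{-k}-A^{-l})x\in\Gamma_W$ for some $k\ne l$. As $M^{-k}-M^{-l}$ is invertible over $\Q$, we get $x\in\Q\Gamma_W$, which proves (ii).

Conversely, assume (i)--(iii); for the following argument compare \cite{HKW}. After translating $\Omega$ and passing to a larger lattice and a power of $M$, the vertices lie in $\Gamma_W$ and $A$ fixes the facet directions. A facet hyperplane has the form $p_W+\Pi$, where $p\in\Gamma$ and the subspace $\Pi$ is spanned by elements of $\Gamma_W$. The span $E_\Pi$ of $\{\gamma\in\Gamma:\gamma_W\in\Pi\}$ is $M$-invariant, so it is the sum of its intersections with $V$ and $W$. It therefore contains $\Pi$.

The corresponding facet hyperplane of $\Omega_k-\gamma_W$ is $\delta_W+\Pi$, with $\delta=M^{-k}p-\gamma$. If $|\gamma_V|\le R$ and this hyperplane meets $B_R$, then $\delta$ is within a bounded distance of $E_\Pi$. Subtracting an element of the lattice $\Gamma\cap E_\Pi$ makes $\delta$ bounded without changing the hyperplane. So only finitely many hyperplanes occur in $B_R$, and $(\Omega_k-\gamma_W)\cap B_R$ is a union of relatively closed chambers of their arrangement. Thus $\Omega$ has finite type, and Theorem~\ref{thm:general} applies.
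\end{proof}

\section{The boundary of the window}

In this section we prove Theorem~\ref{thm:boundary}. Section~\ref{sec:construct} constructs the windows. The lower bounds come from counting how often lines cross the boundary (Section~\ref{sec:cross}) and from an entropy estimate (Section~\ref{sec:entropy}).

We put $\chi=-\log|\det A|$, and $\chi_G=-\log|\det A|_G|$ for an invariant subspace $G\subset W$. Given conjugate eigenvalues $a,b$ of $A$, we write $\alpha=-\log|a|$ and $\beta=-\log|b|$. We choose a minimal rational $M$-invariant subspace $E_0$ on which $M$ has the eigenvalue $a$, and put $U=E_0\cap W$. The characteristic polynomial of $M|_{E_0}$ is irreducible. So $a$ and $b$ determine invariant subspaces $F_a,F_b\subset U$, which are lines for real eigenvalues and planes otherwise.

\subsection{Construction of windows}\label{sec:construct}

If $\Q\Gamma$ is a direct sum of $M$-invariant subspaces, then $W$ splits accordingly, and a product of windows of finite type has finite type. If the boundary of every factor has upper box codimension at least $s$, then so does the boundary of the product. We may therefore treat the summands separately.

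\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there is a window of finite type whose boundary has upper box dimension at most $n-\kappa(M)+\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that all eigenvalues of $M$ are conjugate. Then $\kappa(M)=\alpha/\beta$, where $a$ and $b$ are eigenvalues of $A$ of largest and smallest modulus. We use an attractor with overlaps, as in \cite{BM}. Let $T=A^m$, $\tau=\|T\|$ and $\mathcal D=Z\cap T^{-1}B_2$, and let $\Omega\subset B_3$ be the nonempty compact set with $\Omega=T(\mathcal D+\Omega)$.

Since $Z+B_1=W$, we have $B_{2-\tau}\subset T(\mathcal D+B_1)$, and hence $B_{2-\tau}\subset\Omega$. Every point of $\Omega$ lies in arbitrarily small affine copies of $\Omega$ contained in $\Omega$, so $\Omega$ is a window. It has finite type, because $T^{-k}\Omega=\Omega+\sum_{i<k}T^{-i}\mathcal D$ and these sums lie in a fixed $Z_r$.

A point of $\partial\Omega$ lies in $T(z+\partial\Omega)$ for some $z\in Z$ with $2-4\tau\le|Tz|<2$. By comparing volumes, there are at most $C\tau/|\det T|$ such $z$, with $C$ independent of $m$. So $\partial\Omega$ is covered by $(C\tau/|\det T|)^k$ translates of $T^kB_3$, and its $\|T^{-k}\|^{-1}$-neighbourhood has volume $O((C\tau)^k)$. Its upper box dimension is at most $n+\log(C\tau)/(m\beta)$, which tends to $n-\alpha/\beta$ as $m\to\infty$.
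\end{proof}

\begin{lemma}\label{lem:pisot}
If $M$ has Pisot type, there is a window of finite type whose boundary has upper box dimension $n-1$. If $M$ is also diagonalisable, it can be chosen to be a parallelepiped.
\end{lemma}

\begin{proof}
Pass to a power of $M$ and to a primary cyclic summand of $\Q\Gamma$. We may then assume that $\Gamma=\Z[\theta]^n$ and $M^{-1}=\theta+J$, where $\theta$ is a Pisot unit, $J$ is the lower nilpotent shift, and the projection to $W=\R^n$ is the inclusion. If $M$ is diagonalisable, then $n=1$ and $[0,1]$ has finite type, by the proof of Theorem~\ref{thm:tame}.

In general, let $\Theta(y)=\theta y\bmod1$ and let $\epsilon_i(y)$ be the greedy digits of $y\in[0,1)$ in base $\theta$. We apply both coordinatewise to vectors, and put
\[
\Psi(y)=\sum_{i\ge1}A^i\epsilon_i(y),\qquad G=\Psi([0,1)^n).
\]
Then $A^{-k}\Psi(y)=\sum_{i\le k}A^{i-k}\epsilon_i(y)+\Psi(\Theta^ky)$, and the sum lies in a fixed $Z_r$. The map $\Theta^k$ sends each one-dimensional cylinder of length $k$ onto an interval $[0,c)$ with $c$ in the $\Theta$-orbit of $1$. This orbit is finite because $\theta$ is a Pisot number \cite{Schmidt}. So $G$ has finite type.

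In coordinates,
\[
\Psi(y)_p=y_p+\sum_{q<p}\varphi_{p-q}(y_q),\qquad\varphi_s=\sum_{i\ge1}\binom{-i}{s}\theta^{-i-s}\epsilon_i .
\]
Extending the $\epsilon_i$ by zero makes $\Psi$ a volume-preserving bijection of $\R^n$ at bounded distance from the identity. Choose a bounded interval $I$ such that $\Psi(I^n)\supset G+B_2$. The function $\epsilon_i$ has $O(\theta^i)$ discontinuities \cite{Renyi}. Hence, for fixed $0<\lambda<1$ and all $\omega>0$,
\begin{equation}\label{eq:osc}
\int_I\osc(\varphi_s,[y-\omega,y+\omega])\,dy\le C\sum_ii^s\theta^{-i}\min(1,\theta^i\omega)\le C'\omega^\lambda .
\end{equation}
For $0<\rho<1$ define recursively
\[
\omega_p(y)=\rho+\sum_{q<p}\osc\bigl(\varphi_{p-q},[y_q-\omega_q(y),y_q+\omega_q(y)]\bigr).
\]
The function $\omega_p$ depends only on $y_1,\dots,y_{p-1}$. By induction, $|\Psi(y')-\Psi(y)|\le\rho$ implies $|y'_p-y_p|\le\omega_p(y)$. Also $\int_{I^n}\omega_p=O(\rho^{\lambda^{p-1}})$, by \eqref{eq:osc} and Jensen's inequality. If $\Psi(y)\in\partial G+B_\rho$, then some $y_p$ is within $\omega_p(y)$ of $0$ or $1$. So $\partial G+B_\rho$ has volume $O(\rho^{\lambda^{n-1}})$.

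Letting $\lambda\to1$ shows that $\partial G$ has upper box dimension at most $n-1$. As $G$ has volume one, it has interior points. The closure of its interior is a window of finite type with boundary in $\partial G$.
\end{proof}

\subsection{Crossings}\label{sec:cross}

Let $\Omega$ be a window of finite type. Let $K\subset\partial\Omega$ be the support of $D_{F_a}1_\Omega$, which is nonempty because $\Omega$ is bounded. A \emph{$j$-fold crossing} in direction $e$ is a sequence of $j+1$ points, in order along a line parallel to $e$, that lie alternately in $\inter\Omega$ and outside $\Omega$, starting with either.

A convex open set contains a $1$-fold crossing in direction $e$ exactly when $\partial_e1_\Omega\ne0$ on it. Consequently, if $e\in F_a$, the segment between consecutive points of a crossing meets $K$. Crossings persist under small changes of the line.

\begin{lemma}\label{lem:perimeter}
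If $\Omega$ has finite perimeter, then $M$ is diagonalisable and has Pisot type.
\end{lemma}

\begin{proof}
The normals of $\Omega$ span the dual of $W$, since otherwise $1_\Omega$ would be invariant along a line. By Lemma~\ref{lem:normals}, $A$ is diagonalisable with positive eigenvalues. Every eigenvalue of $M$ is conjugate to one of $A$, and conjugate eigenvalues have the same Jordan structure, so $M$ is diagonalisable. It remains to exclude conjugate eigenvalues $a>b$ of $A$. Let $e_a$ and $e_b$ span $F_a$ and $F_b$.

We claim that $K$ lies in the support of $\partial_{e_b}1_\Omega$. Suppose that $\partial_{e_b}1_\Omega=0$ near $x$, and choose $z_k\in Z$ with $A^{-k}x\in z_k+B_1$. By finite type, a subsequence of $\Omega_k-z_k$ is eventually constant on every ball. Its limit $G$ is invariant along $e_b$, and for each $R$ there are finitely many sets $(G-\gamma_W)\cap B_R$ with $|\gamma_V|\le1$. The vector $e_b$ lies in no proper rational subspace of $E_0$, so $\R e_b+(\Gamma\cap E_0)$ is dense in $E_0$. Each $se_a$, $s\in\R$, is thus a limit of lattice vectors modulo $\R e_b$, and their $V$-components tend to zero. Hence the continuous map $s\mapsto1_{G-se_a}\in L^1(B_R)$ has finite range, and is constant. So $G$ is invariant along $e_a$, and $x\notin K$.

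An open set of lines parallel to $e_a$ meets $K$. So $A^{-k}K$ contains at least $ce^{k(\chi-\alpha)}$ points at mutual distance at least $10$. By the claim, the picture around each of them has nonzero variation along $e_b$, and there are finitely many pictures. Therefore
\[
c'e^{k(\chi-\alpha)}\le|\partial_{e_b}1_{\Omega_k}|(W)=e^{k(\chi-\beta)}\,|\partial_{e_b}1_\Omega|(W)
\]
for all $k$, with $c'>0$. This is impossible because $\alpha<\beta$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $O$ be a convex open set meeting $K$. There are $e\in F_a$ and a set of lines parallel to $e$, of positive measure, each of which meets $K\cap O$. If $a$ is not real, the lines can be chosen to meet $K\cap O$ in infinitely many points.
\end{lemma}

\begin{proof}
The first statement holds because $O$ contains a crossing in some direction of $F_a$. Suppose that $a$ is not real.

We use the following consequence of the $L^1$ convergence of approximate identities. Let $D_k$ be centred ellipsoids shrinking to $0$ and let $c>0$. If a measurable set has, at each of its points $x$, density at most $1-c$ in $x+D_k$ for all large $k$, then it is null. Every picture leaves some ball in $B_2$ free of boundary points. Taking $D_k=A^kB_3$, we see that $\partial\Omega$ is null.

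Next, every convex open set $O'$ meeting $K$ contains a $2$-fold crossing in every direction $e\in F_a$. Otherwise $1_\Omega$ is essentially monotone on almost every line parallel to $e$ in $O'$, so $\partial_e1_\Omega$ is a finite measure on $O'$. Take $x\in K\cap O'$ and $z_k\in Z$ with $A^{-k}x\in z_k+B_1$. The pictures $(\Omega_k-z_k)\cap B_2$ coincide for two large indices $k\ne l$. This picture has finite variation along $A^{-k}e$ and $A^{-l}e$, which span $F_a$. So $D_{F_a}1_\Omega$ is a nonzero finite measure near $x$. This contradicts Lemma~\ref{lem:normals}, since no power of $A|_{F_a}$ has a real eigenvalue.

There are finitely many pictures, and the set of directions in $F_a$ is compact. So there is $\varepsilon>0$ with the following property. For all $x\in K$, $k\ge0$ and nonzero $e\in F_a$, the set $x+A^kB_3$ contains a $2$-fold crossing on every line parallel to $e$ through some translate of $A^kB_\varepsilon$.

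Fix $e$ as in the first statement, and let $\mathcal L_j\subset W/\R e$ be the open set of lines with a $j$-fold crossing in $O$. Given a line in $\mathcal L_j$, apply the last property at a point of $K$ between two consecutive points of its crossing. For large $k$, the lines so obtained lie in $\mathcal L_{j+1}$. Taking for $D_k$ the projection of $A^kB_3$, we conclude that $\mathcal L_j\setminus\mathcal L_{j+1}$ is null. So almost every line of $\mathcal L_1$ lies in every $\mathcal L_j$.
\end{proof}

\subsection{An entropy estimate}\label{sec:entropy}

Let $\gamma_1,\gamma_2,\ldots$ be independent and uniformly distributed on a finite subset of $\Gamma$, and put
\[
x=\sum_{i\ge1}A^i(\gamma_i)_W .
\]
We assume that $|x|\le2$ and that $x$ determines $\gamma_1$. For given $k$ we write
\[
A^{-k}x=X_W+x',\qquad X=\sum_{i\le k}M^{i-k}\gamma_i\in\Gamma .
\]
Here $x'$ is a copy of $x$ independent of $X$, and $X_V$ is bounded independently of $k$.

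For an invariant subspace $G\subset W$, fix a partition of $W/G$ into unit cubes and let $Q^G(y)$ be the cube containing the image of $y$. Write $H$ for Shannon entropy, and $H^G_k(y)=H(Q^G(A^{-k}y))$. We often use that $H(Y)\le H(Y')+\log C$ if $Y'$ determines $Y$ up to $C$ choices. For instance, $Q^G(A^{-k}x)$ and $Q^G(X_W)$ determine each other up to boundedly many choices, and are so determined by $Q^G(A^{-k-l}x)$. Therefore
\begin{equation}\label{eq:super}
\begin{aligned}
H^G_{k+l}(x)&\ge H^G_k(x)+H^G_l\bigl(X_W+x'\mid Q^G(X_W)\bigr)-C_0\\
&\ge H^G_k(x)+H^G_l(x)-2C_0,
\end{aligned}
\end{equation}
where the second line follows by conditioning on $X$, and $C_0$ depends only on $n$. So the \emph{deficiency}
\[
\delta^G=\chi-\chi_G-\lim_{k\to\infty}H^G_k(x)/k
\]
exists. By counting cubes and by \eqref{eq:super},
\begin{equation}\label{eq:def}
0\le\delta^G\le\chi-\chi_G-H^G_1(x)+2C_0 .
\end{equation}

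In the next two lemmas $F=F_b$. The method is that of entropy growth under convolution, due to Lindenstrauss, Meiri and Peres \cite{LMP} and Hochman \cite{Hochman}; Rapaport \cite{Rapaport} developed it for diagonal self-affine measures. In particular, Steps 2 and 4 below adapt arguments of \cite{Hochman}. The lattice allows us to dispense with an inverse theorem.

\begin{lemma}\label{lem:saturate}
If $\delta^0<\chi_F$, then $\delta^F\le\delta^U$.
\end{lemma}

\begin{proof}
A bar denotes the image in $W/F$. Put $y=x-\mathbb E[x\mid\bar x]\in F$.

\emph{Step 1: the covariance $\Sigma$ of $y$ is nondegenerate on $F$.} Suppose that $y=0$. Then $\bar x$ determines $\gamma_1$ almost surely. So the laws of $\bar x$ given the different values of $\gamma_1$ are, up to an arbitrarily small probability, carried by disjoint compact sets. Given $\gamma_1,\dots,\gamma_{i-1}$, the cube $Q^F(A^{-k}x)$ locates the image of the tail $\sum_{p\ge1}A^p(\gamma_{i-1+p})_W$ to within $O(4^{i-k})$. By Fano's inequality,
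\[
H\bigl(\gamma_i\mid\gamma_1,\dots,\gamma_{i-1},Q^F(A^{-k}x)\bigr)\to0\quad\text{as }k-i\to\infty .
\]
Hence $H_k^0(x)\le kH(\gamma_1)+O(1)\le H^F_k(x)+o(k)$, and $\delta^0\ge\chi_F$, contrary to the hypothesis. So $\Sigma\ne0$.

If we condition on $\gamma_1$ as well as $\bar x$, the residual is distributed as $Ay$. So $\operatorname{Var}\xi(Ay)\le\operatorname{Var}\xi(y)$ for every functional $\xi$, and the null space of $\Sigma$ is invariant. Since $F$ has no proper nonzero invariant subspace, $\Sigma$ is nondegenerate.

\emph{Step 2: sums of fibres are nearly uniform.} Let $x_1,\dots,x_j$ be independent copies of $x$, with residuals $y_1,\dots,y_j$, and put $\mathcal X=(\bar x_1,\dots,\bar x_j)$. We claim that for each $\varepsilon>0$ there is $j$ such that, for all large $k$,
\begin{equation}\label{eq:fibre}
H^0_k(x_1+\dots+x_j\mid\mathcal X)\ge k(\chi_F-\varepsilon).
\end{equation}
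Give $F$ a Euclidean norm in which $A$ is a similarity. Let $f=\dim F$, and let $\mathcal P_p$ be the dyadic partition of $F$ of side $2^{-p}$. Let $\lambda_j$ be the conditional law of $j^{-1/2}\sum y_t$ given $\mathcal X$. The summands are bounded and conditionally independent, and their conditional covariances obey the law of large numbers. By Lindeberg's theorem, $\lambda_j$ converges almost surely to the Gaussian with covariance $\Sigma$.

Every image of this Gaussian under an affine similarity of ratio in $[|b|,1]$ satisfies
\[
H(\mathcal P_h\mid\mathcal P_0)\ge hf\log2-C,
\]
with $C$ independent of $h$, because its density and $H(\mathcal P_0)$ are bounded. These similarities form a compact family modulo integer translations, and the left side is weakly continuous at absolutely continuous measures. So, for fixed $h$ and large $j$, with probability at least $1-1/h$ all such images of $\lambda_j$ satisfy the same bound with $C+1$.

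For $p\ge0$ choose $i\ge0$ with $2^p\sqrt j\,|b|^i\in[|b|,1]$. Given $\mathcal X$ and the first $i$ digits of every $x_t$, the law of $\sum y_t$ is a translate of the image under $\sqrt j\,A^i$ of a copy of $\lambda_j$. Conditioning does not increase entropy, so
\[
H\Bigl(\sum y_t;\mathcal P_{p+h}\Bigm|\mathcal P_p,\mathcal X\Bigr)\ge hf\log2-C',
\]
with $C'$ independent of $h$ and $p$. Sum over $p=0,h,2h,\dots$ down to the scale $|b|^k$. Since $\chi_F=f\beta$, taking $h$ large gives \eqref{eq:fibre}.

\emph{Step 3: equidistribution in $U/F$.} Fix $\varepsilon$ and $j$; constants may now depend on them. Let $X_t\in\Gamma$ correspond to $x_t$, and put
\[
S=\sum_tX_t,\qquad\mathcal C=\bigl(Q^F((X_t)_W)\bigr)_{t\le j}.
\]
We have $A^{-k}\sum x_t=S_W+O(1)$, and $\mathcal X$ determines $\mathcal C$ up to $O(1)$ choices. Given $\mathcal C$, any two values of $S$ differ by a vector of length $O(|b|^{-k})$ within distance $O(1)$ of $F$. As $E_0$ is rational, the class of $S$ modulo $E_0$ then takes $O(1)$ values. Let $\mathcal C'$ consist of $\mathcal C$ and this class. By \eqref{eq:fibre},
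\[
H(S\mid\mathcal C')\ge k(\chi_F-\varepsilon)-O(1).
\]
Let $l=\lfloor\eta k\rfloor$, with $0<\eta<1$ chosen below. Two values of $S$ with the same $\mathcal C'$ and the same $Q^F(A^{-l}S_W)$ differ by a lattice point of the convex body
\[
\mathcal K=\{v\in E_0:|v_V|\le C,\ |v_W|\le C|b|^{-k},\ |A^{-l}\bar v_W|\le C\},
\]
whose volume is $O(e^{k\chi_F-l(\chi_U-\chi_F)})$.

We check that the volume bounds the number of lattice points. Let $D=\dim E_0$, and let $\xi\ne0$ be a functional on $E_0$ that is integral on $\Gamma\cap E_0$. Its value on a fixed $b$-eigenvector with algebraic integer coordinates in $\Q(b)$ is a nonzero algebraic integer whose conjugates are $O(|\xi|)$. So the restriction of $\xi$ to $F$ has norm at least $c|\xi|^{1-D}$. On the other hand, elements of the polar body of $\mathcal K$ have norm $O(\|A^{-1}\|^l)$, and their restrictions to $F$ have norm $O(|b|^k)$. Choose $\eta$ with $\eta D\log\|A^{-1}\|<\beta$; it does not depend on $\varepsilon$. Then for large $k$ any fixed multiple of the polar body contains no such $\xi$. By Mahler's transference theorem \cite[Chapter XI]{Cassels}, the translates of $\mathcal K$ by $\Gamma\cap E_0$ cover $E_0$. So $\mathcal K$ contains a fundamental domain, and has $O(\operatorname{vol}2\mathcal K)$ lattice points. Hence
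\[
H^F_l(S_W\mid\mathcal C')\ge l(\chi_U-\chi_F)-\varepsilon k-O(1).
\]
Let $x'$ be a further independent copy of $x$. Given $\mathcal C'$, the vector $S_W$ is constant modulo $U$. We first reveal the cube of $A^{-l}(S_W+x')$ modulo $U$, which is a function of $x'$, and then condition on $x'$. This gives
\begin{equation}\label{eq:low}
\begin{aligned}
H^F_l(S_W+x'\mid\mathcal C)&\ge H^U_l(x)+H^F_l(S_W\mid\mathcal C')-O(1)\\
&\ge l(\chi-\chi_F-\delta^U)-\varepsilon k-o(k).
\end{aligned}
\end{equation}

\emph{Step 4: adding fibres costs no entropy.} The first line of \eqref{eq:super} and the existence of $\delta^F$ give
\[
H^F_l\bigl(X_W+x'\mid Q^F(X_W)\bigr)\le H^F_l(x')+o(k).
\]
For independent, finitely valued random elements of an abelian group, the Kaimanovich--Vershik inequality \cite{KV} gives
\[
H(Y+Y_1+\dots+Y_j)-H(Y)\le\sum_t\bigl(H(Y+Y_t)-H(Y)\bigr).
\]
Apply it, given $\mathcal C$, to the integer parts of the images of $A^{-l}x'$ and $A^{-l}(X_t)_W$ in $W/F$. Rounding costs $O(1)$, so
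\[
H^F_l(S_W+x'\mid\mathcal C)\le l(\chi-\chi_F-\delta^F)+o(k).
\]
Together with \eqref{eq:low} this yields $\delta^F\le\delta^U+\varepsilon/\eta$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $C_1$ be an integer such that the spectral radius of $A^{C_1}$ is less than $|b|$. If $\delta^0<\chi_F$, then the support of the law of $x$ has Hausdorff dimension at least $n-(\delta^0+C_1\delta^U)/\beta$.
\end{lemma}

\begin{proof}
Put $l=C_1k$ and identify $W/F$ with $F^\perp$. Tile $W$ by the products of unit cubes of $F$ with $A^l$-images of unit cubes of $W/F$, and apply $A^k$ to this tiling. The resulting cells have diameter $O(|b|^k)$ and volume $v=e^{-k\chi-l(\chi-\chi_F)}$. As in \eqref{eq:super}, the entropy of the cell containing $x$ is at least
\[
H^0_k(x)+H^F_l(x)-O(1)=-\log v-k\delta^0-l\delta^F-o(k).
\]
A cube of side $|b|^k$ meets $O(|b|^{kn}/v)$ cells. So the entropy of $x$ at the scale $|b|^k$ is at least $k(n\beta-\delta^0-C_1\delta^F)-o(k)$. Self-affine measures are exact dimensional \cite[Theorem 1.2]{Feng}, so their Hausdorff and entropy dimensions agree. Now apply Lemma~\ref{lem:saturate}.
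\end{proof}

\subsection{Self-affine subsets of the boundary}

\begin{lemma}\label{lem:lower}
Let $\Omega$ be a window of finite type. If $a,b$ are conjugate eigenvalues of $A$ with $\alpha<\beta$, then $\dimH\partial\Omega\ge n-\alpha/\beta$. If $A$ has a non-real eigenvalue, then $\dimH\partial\Omega>n-1$.
\end{lemma}

\begin{proof}
For the second statement let $a=b$ be the non-real eigenvalue. For a picture $s=(\Omega_k-z_0)\cap B_2$ put $K_s=(A^{-k}K-z_0)\cap B_2$, which depends only on $s$. Call $s$ \emph{active} if $K_s$ meets $B_1$. Write $s\to s'$ if there are $i\ge1$ and $w\in\Gamma_W$ with
\[
A^i(w+B_2)\subset B_2,\qquad(A^{-i}s-w)\cap B_2=s' .
\]
This is a transitive relation on the finite nonempty set of active pictures. So we can fix an active $s$ such that $s\to s'$ implies $s'\to s$.

Let $p\in K_s\cap B_1$ and $N\ge1$. Choose $z\in Z-A^{-N}z_0$ with $A^{-N}p\in z+B_1$. Then $A^N(z+B_2)\subset B_{7/4}$, and $(A^{-N}s-z)\cap B_2$ is an active picture $s'$ with $s\to s'$.

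By Lemma~\ref{lem:lines}, there is a set of lines of positive measure, parallel to some $e\in F_a$, that meet $K_s\cap B_1$. For the first statement let $q=1$. For the second let $q$ be any positive integer, and take lines that meet $K_s\cap B_1$ infinitely often. Below, $c$ and $C$ are positive constants independent of $q$ and $N$.

If $N$ is large, at least half of these lines, in measure, contain $q$ points of $K_s\cap B_1$ whose images under $A^{-N}$ are $10$-separated. The map $A^{-N}$ multiplies the measure of a set of parallel lines by a factor comparable to $e^{N(\chi-\alpha)}$. So we can select at least $ce^{N(\chi-\alpha)}$ such lines whose images are $10$-separated. Choose $z$ as above for each of the $q$ points on each selected line, and keep those that give the most frequent picture $s'$. We obtain an $8$-separated set $\mathcal D\subset\Gamma_W$ with
\begin{equation}\label{eq:count}
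\#\mathcal D\ge cq\,e^{N(\chi-\alpha)} .
\end{equation}
The part of $A^{-N}B_1$ over a ball of bounded radius in $W/U$ lies within bounded distance of a translate of $A^{-N}(U\cap B_C)$. It therefore meets at most $Ce^{N(\chi_U-\alpha)}$ of the separated lines. So
\begin{equation}\label{eq:spread}
\text{each unit cube of $W/U$ contains the images of at most $Cq\,e^{N(\chi_U-\alpha)}$ points of $\mathcal D$.}
\end{equation}

Let $(i,w)$ realise $s'\to s$. There are finitely many pictures, so we may assume $i\le C$. Put $N'=N+i$. The maps
\[
u\mapsto A^N\bigl(z+A^i(w+u)\bigr)=A^{N'}(A^{-i}z+w+u),\qquad z\in\mathcal D,
\]
send $K_s$ into $K_s\cap B_{7/4}$ and have disjoint images on $\overline B_2$. So their attractor lies in $K_s$, an affine image of a part of $\partial\Omega$. Choosing the maps independently and uniformly gives a random point $x$ of the attractor as in Section~\ref{sec:entropy}, with $M^{N'}$ in place of $M$. The constants $C_0$ and $C_1$ can be taken independent of $N'$. Since $A^{-N}x$ is within distance $2$ of a uniformly distributed point of $\mathcal D$, the estimates \eqref{eq:def}, \eqref{eq:count} and \eqref{eq:spread} give
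\[
\delta^0\le N'\alpha-\log q+C,\qquad\delta^U\le C .
\]
In both cases $\alpha<\chi_{F_b}$, since $\chi_{F_b}\ge\beta$ in the first and $\chi_{F_b}=2\alpha$ in the second. So $\delta^0<N'\chi_{F_b}$ for large $N$, and Lemma~\ref{lem:dim} gives
\[
\dimH\partial\Omega\ge n-\frac\alpha\beta+\frac{\log q-C}{N'\beta}.
\]
For the first statement let $N\to\infty$. For the second choose $q>e^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Theorem~\ref{thm:general}, $\mathcal W(M)$ consists of the translates of windows of finite type. Part (i) follows from Lemmas~\ref{lem:pisot} and~\ref{lem:perimeter}.

The boundary of any window has dimension at least $n-1$, because its projection along a line has interior points. Part (iii) therefore follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

For (ii), sufficiency is Lemma~\ref{lem:pisot}. Conversely, suppose that $\dimH\partial\Omega=n-1$. By Lemma~\ref{lem:lower}, the eigenvalues of our power of $A$ are positive, and no two distinct ones are conjugate. Since $M$ is hyperbolic and unimodular, their inverses are Pisot numbers.
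\end{proof}

\end{document}
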